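# Computing the Top $\ell$ Cohomology Groups of Sets Defined by Quadratic Inequalities in Time Singly Exponential in $\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb R^k$ be defined by $s$ weak quadratic inequalities with integer coefficients of bitsize $\tau$. We compute the groups $H^{k-1}(S,\mathbb Z),\dots,H^{k-\ell}(S,\mathbb Z)$ with $s^{O(\ell)}(k\tau)^{\ell^{O(1)}}$ bit operations, and their ranks in work space $(\ell\log(sk\tau))^{O(1)}$. A zero-error randomized algorithm computes all the integral cohomology groups of $S$ in expected time $(k\tau)^{s^{O(1)}}$. Basu's algorithm for the ranks is doubly exponential in $\min(\ell,s)$. Under the Exponential Time Hypothesis, the exponent $O(\ell)$ of $s$ is optimal.

## 1. Introduction

Let $P_1,\dots,P_s$ be polynomials of degree at most two, and let
$$S=\{x\in\mathbb R^k\mid P_1(x)\le0,\dots,P_s(x)\le0\}.$$
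The Betti numbers of $S$ are polynomially bounded in two situations. Their sum is at most $k^{O(s)}$ [Bar], and $b_{k-\ell}(S)\le(sk)^{O(\ell)}$ [B03]. Both bounds are singly exponential in the parameter that is held fixed.

The known algorithms are much more expensive. Basu [B08] computes $b_{k-1}(S),\dots,b_{k-\ell}(S)$ with
$$\sum_{i=0}^{\ell+2}\binom si k^{2^{O(\min(\ell,s))}}\tag{1}$$
arithmetic operations. The extension to partly quadratic systems [BPaR] is also doubly exponential, although the Euler characteristic can be found with $k^{O(s)}$ operations [B06b]. For general semi-algebraic sets of degree $d$, the algorithms of [B06a, BK] find the lowest $\ell$ Betti numbers with complexity $(sd)^{k^{O(\ell)}}$. The numerical algorithm of [BCL] depends on a power of a condition number, which may be doubly exponential or infinite.

We remove one exponential from (1) for integer input, and also compute torsion. Throughout, $k,\tau\ge2$, and $\ell^{O(1)}$ means $C\ell^C$ for an absolute constant $C$.

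**Main Result.** *Suppose that the $P_i$ have integer coefficients of bitsize at most $\tau$, and let $1\le\ell\le k$.*

*(a) The groups $H^{k-1}(S,\mathbb Z),\dots,H^{k-\ell}(S,\mathbb Z)$ can be computed deterministically with*
$$s^{O(\ell)}(k\tau)^{\ell^{O(1)}}$$
*bit operations. The corresponding Betti numbers, over $\mathbb Q$ or any fixed prime field, can be computed in parallel time, and hence in work space, $(\ell\log(sk\tau))^{O(1)}$.*

*(b) All the groups $H^i(S,\mathbb Z)$ can be computed by a randomized algorithm which is always correct and uses an expected number $(k\tau)^{s^{O(1)}}$ of bit operations.*

Together, (a) and (b) replace the exponent $2^{O(\min(\ell,s))}$ by $\min(\ell,s)^{O(1)}$ over the whole range of parameters. For input length $N$, the bound in (a) is quasi-polynomial for $\ell=(\log N)^{O(1)}$, whereas (1) guarantees this for $\ell=O(\log\log N)$. In Section 9 we show that the exponent of $s$ in (a) is optimal up to a constant factor, assuming the Exponential Time Hypothesis.

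**Remark 1.1.** The ideal bound would be $(sk)^{O(\min(\ell,s))}$ arithmetic operations over an arbitrary real closed field. We do not prove this. The bound (1) holds over every such field, while our method uses the bitsize in an essential way. If $\tau$ is very large compared with $k$, the algorithm of [B08] may be the faster one.

## 2. Brief Outline

By Alexander duality, it suffices to find the low-dimensional homology of a union $U$ of open quadratic cones. Starting from Agrachev's correspondence [Ag], as [B08] does, we replace $U$ by an open subset of a union of $s^{\ell+1}k^{O(\ell)}$ coordinate subspaces of dimension at most $2\ell+2$ (Section 5).

We then cover this set by contractible sets, cover their intersections, and so on. This is the hypercovering strategy of [B06a, BK]. It has two sources of doubly exponential growth, and we remove both.

The first is the degree of the covering sets. In Section 6 we construct polynomial charts whose degrees and bitsizes grow only *linearly* in each round. Analytic charts, in number polylogarithmic in the accuracy, go back to Yomdin (see [Y], and [BN] for a general theory). We give a separate construction because we need to control the dependence on the dimension.

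The second is that a $j$-simplex has $2^{j+1}-1$ faces, each requiring the choice of a chart. In Section 7 all these choices are determined by $j+1$ points, so they can be counted by sign conditions.

Section 8 contains the two algorithms. For (b) we split off a large positive subbundle, which moves any given degree into the range $O(s)$. Sections 3 and 4 collect preliminaries.

## 3. Topological Preliminaries

Homology has coefficients in $\mathbb Z$ or a field. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm and its operator norm.

### 3.1. Open subsets of products

The following is a special case of the result on Serre microfibrations in [GRW, §2.2], which extends a lemma of Weiss.

**Lemma 3.1.** *Let $E\subset X\times Y$ be open. If every fibre of $E\to X$ is $q$-connected, then $H_j(E)\to H_j(X)$ is an isomorphism for $j\le q$.*

### 3.2. Sublevel sets

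Let $\mathcal I$ be a finite family of finite index sets, closed under taking subsets. Let $Z=\bigcup_{I\in\mathcal I}\mathbb R^I$ be the corresponding union of coordinate subspaces. A *max-min function* is a function $g:Z\to\mathbb R$ such that each $g|_{\mathbb R^I}$ is built from a finite family $\mathcal F_I$ of polynomials by maxima and minima, and $g(z)\le0$ implies $\|z\|\le1$.

Call $c$ a *critical value* if, for some $I$ and $z\in\mathbb R^I$,
$$0\in\operatorname{conv}\{\nabla f(z)\mid f\in\mathcal F_I,\ f(z)=c\}.$$
By Carathéodory's theorem, $\#I+1$ of the gradients suffice. Put
$$\mathcal C^p_M=\{u\in\mathbb R^p\mid 0<u_1<2^{-M},\ 0<u_{i+1}<u_i^M\text{ for }i<p\}.$$

**Lemma 3.2.** *(i) A max-min function has finitely many critical values. If $[a,b]\subset(-\infty,0)$ contains none, then $\{g\le a\}\subset\{g\le b\}$ is a homology equivalence. If $[a,0)$ contains none, so is $\{g\le a\}\subset\{g<0\}$.*

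*(ii) Let the polynomials defining $g_u$ depend polynomially on $u\in\mathbb R^p$. Suppose that $-c$ is not critical for $g_u$ whenever $(u,c)\in\mathcal C_M^{p+1}$. Then the groups $H_*(\{g_u<0\})$, $u\in\mathcal C_M^p$, are all isomorphic.*

*Proof.* (i) Fix $I$ and a nonempty subfamily of $\mathcal F_I$. Consider the semi-algebraic set on which its members have a common value and $0$ lies in the convex hull of their gradients. Along a smooth arc in this set their derivatives are equal, and a convex combination of them vanishes. So the common value is constant on each connected component.

If $[a,b]$ has no critical value, a partition of unity gives a vector field near the compact set $\mathbb R^I\cap g^{-1}[a,b]$ along which every $f$ with $f(z)=g(z)$ has derivative at most $-1$ at $z$. Its flow retracts one sublevel set onto the other in $\mathbb R^I$. The Mayer–Vietoris sequence extends the conclusion to $Z$. The last assertion follows by taking a direct limit.

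(ii) Fix $u$, and then a small $c>0$. For $u'$ close to $u$,
$$\{g_u\le-4c\}\subset\{g_{u'}\le-3c\}\subset\{g_u\le-2c\}\subset\{g_{u'}\le-c\}.$$
By (i), each composite of two consecutive inclusions is a homology equivalence. Hence so is the middle inclusion. Thus $H_*(\{g_u<0\})$ is locally constant, and $\mathcal C^p_M$ is connected. ∎

## 4. Algorithmic Preliminaries

Let $n\ge1$ and $T\ge2$. An algorithm is *$T$-efficient* if it uses $T^{n^{O(1)}}$ bit operations and can be run in parallel time $(n\log T)^{O(1)}$.

Consider at most $T$ rational polynomials in $O(n)$ variables, with degrees and bitsizes at most $T$. The following tasks have $T$-efficient algorithms.

1. Iterated products and determinants of matrices of such polynomials, and ranks of integer matrices over a fixed prime field (see [Mu]).
2. Listing the realizable sign conditions, and eliminating a block of existential quantifiers [Re].
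3. Given equations with finitely many real solutions, listing rational points so that each solution is within $2^{-T}$ of a listed point. Extra points are allowed. For this, project to each axis, approximate the roots of the resulting polynomials [Nef], and take all tuples.

Polynomial bounds on parallel time give polynomial bounds on work space [Bo].

**Lemma 4.1.** *There is an explicit $M=T^{n^{O(1)}}$ such that every subset of $\mathbb R^p$, $p\le3$, defined by an existential formula in such polynomials either contains $\mathcal C^p_M$ or is disjoint from it.*

*Proof.* After quantifier elimination, the set is described by integer polynomials of degree and bitsize $T^{n^{O(1)}}$ [BPR, Ch. 14]. On $\mathcal C^p_M$, each nonzero one is dominated by its lexicographically lowest term, comparing exponents of $u_p$ first. So it has constant sign there. ∎

## 5. Topology of Unions of Quadratic Cones

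### 5.1. Duality

Put $K=k+1$. For $\varepsilon>0$ let
$$Q_0=\varepsilon(X_1^2+\dots+X_k^2)-X_0^2,\qquad Q_i=X_0^2P_i(X/X_0)\quad(1\le i\le s),$$
and let $U_\varepsilon=\bigcup_{i=0}^s\{Q_i>0\}\subset\mathbb R^K$.

The complement of $U_\varepsilon$ in the unit sphere consists of two disjoint copies of $S\cap\{\varepsilon|x|^2\le1\}$. For small $\varepsilon$ this set is homotopy equivalent to $S$, by the conic structure at infinity [BPR, Ch. 5]. Alexander duality then gives
$$\tilde H_{j-1}(U_\varepsilon)\cong H^{k-j}(S)\oplus H^{k-j}(S)\quad(1\le j<k),\qquad b_0(S)=\big\lceil\tfrac12\operatorname{rank}\tilde H_{k-1}(U_\varepsilon)\big\rceil.\tag{2}$$
So $H_0(U_\varepsilon),\dots,H_{\ell-1}(U_\varepsilon)$ determine the groups in part (a).

### 5.2. Sparse models

Fix $m\ge2$, and let $\Sigma^N\subset\mathbb R^N$ be the set of vectors with at most $m$ nonzero coordinates. For a symmetric matrix $A$, let $A_+$ be obtained by replacing its negative eigenvalues by zero. The map $A\mapsto A_+$ is the projection onto a convex cone, so it is $1$-Lipschitz in the Frobenius norm.

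For a continuous family $A(w)$, $w\in O$, of symmetric $K\times K$ matrices, put
$$B(A,O)=\{(w,x)\in O\times\mathbb R^K\mid x^TA(w)x>0\},$$
$$Y(A,O)=\{(w,v)\in O\times\Sigma^K\mid A(w)_+v\ne0\}.$$

**Proposition 5.1.** *$H_j(B(A,O))\cong H_j(Y(A,O))$ for $j\le m-2$.*

*Proof.* Let $W=\{(w,x,v)\in B(A,O)\times\Sigma^K\mid v^TA(w)_+x>0\}$. We apply Lemma 3.1 to its two projections.

In the fibre over $(w,v)\in Y(A,O)$, shrink to zero the component of $x$ in the nonpositive eigenspace. This retracts the fibre onto an open half-space of the positive eigenspace, which is contractible.

Over $(w,x)\in B(A,O)$ the fibre is $\{v\in\Sigma^K\mid v^Tu>0\}$, where $u=A(w)_+x\neq0$. Shrink to zero the coordinates with $v_iu_i\le0$, and normalize. The result is the $(m-1)$-skeleton of the simplex with vertices $\operatorname{sign}(u_i)e_i$, $u_i\ne0$. It is $(m-2)$-connected. ∎

**Lemma 5.2.** *Let $\mathsf H=(v^TA^{i+j+1}v)_{0\le i,j<K}$, and write $\det(X\,\mathrm{Id}-\mathsf H)=X^K+\sum_{j<K}c_jX^j$. Then $A_+v\ne0$ if and only if $\min_jc_j<0$.*

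*Proof.* Let $v_\lambda$ be the component of $v$ in the $\lambda$-eigenspace. On polynomials $p$ of degree less than $K$, the matrix $\mathsf H$ represents the form $\sum_\lambda\lambda\,p(\lambda)^2|v_\lambda|^2$. By interpolation, it is negative semidefinite exactly when $A_+v=0$. A monic real-rooted polynomial has no positive root exactly when its coefficients are nonnegative. ∎

Now list each of $Q_0,\dots,Q_s$ exactly $m$ times. Let $M_1,\dots,M_{s'}$, $s'=m(s+1)$, be the Hessians of the listed forms, and put $A_\varepsilon(w)=\sum_iw_i^2M_i$.

**Proposition 5.3.** *$H_j(U_\varepsilon)\cong H_j(Y(A_\varepsilon,\Sigma^{s'}))$ for $j\le m-2$.*

*Proof.* Project $B(A_\varepsilon,\Sigma^{s'})$ to $U_\varepsilon$. In the fibre over $x$, shrink to zero the $w_i$ with $x^TM_ix\le0$. This retracts the fibre onto $\Sigma^N\setminus\{0\}$ for some $N\ge m$. That space is homotopy equivalent to the $(m-1)$-skeleton of the boundary of an $N$-dimensional cross-polytope, which is $(m-2)$-connected. Apply Lemma 3.1 and Proposition 5.1. ∎

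## 6. Coverings by Polynomial Boxes

A *box* in $\mathbb R^I\cong\mathbb R^d$ is a polynomial map $\phi:\mathbb R^d\to\mathbb R^d$ of the form
$$\phi_i(t)=\lambda_it_i+h_i(t_1,\dots,t_{i-1}),\qquad\lambda_i\ne0.\tag{3}$$
Its inverse is polynomial. The set $\phi[a]=\phi([-a,a]^d)$ is contractible. The box has *size* at most $L$ if its degree is at most $L$ and its coefficients lie in $2^{-L}\mathbb Z\cap[-2^L,2^L]$. A function $F$ is *slow* on $\phi$ if
$$|F(z)-F(z')|\le\tfrac14\max(1,|F(z')|)\qquad\text{for all }z,z'\in\phi[3].$$

**Theorem 6.1.** *Let $\#I\le n\le L$, with $L\geq2$. Suppose we are given at most $N$ integer polynomials on $\mathbb R^I$ of degree and bitsize at most $L$, and at most $N$ boxes $\psi$ of size at most $L$ in spaces $\mathbb R^{I'}\supset\mathbb R^I$ with $\#I'\le n$. Let $\mathcal F$ consist of these polynomials and the coordinates of the maps $\psi^{-1}|_{\mathbb R^I}$.*

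*An $NL$-efficient algorithm lists boxes $\phi$ in $\mathbb R^I$ of size at most $2^{O(n)}L$, such that every $F\in\mathcal F$ is slow on each of them, and the sets $\phi[1]$ cover $[-1,1]^I\cap\bigcap_\psi\psi[2]$.*

The new size is linear in $L$, although $\psi^{-1}$ may have degree $L^{n-1}$. To obtain this we work with the equation $\psi(u)=x$ rather than with its solution.

### 6.1. Continuation

A *system of dimension $d$ and level $L\ge8$* is a real polynomial map $G:\mathbb C^d_x\times\mathbb C^e_y\to\mathbb C^e$ together with a real zero $z^0$, its *centre*. On the polydisc $\mathbb D=\{\|z-z^0\|<1\}$ we require
$$\|G\|\le2^L\text{ everywhere},\qquad\|G_y^{-1}\|\le2^L\text{ at every zero of }G.$$
The *branch* at a zero $z=(x,y)\in\mathbb D$ is the germ $\zeta(t)=\sum a_it^i$ of zeros with $\zeta(0)=z$ and $x$-part $(x_1,\dots,x_{d-1},x_d+t)$.

Within distance $1/2$ of $z^0$, Cauchy's estimates on complex lines give $\|DG\|\le2^{L+1}$, and hence $\|\zeta'\|\le2^{2L+1}$. So a branch which stays in this region on an open disc is Lipschitz there, and continues to a larger disc by the implicit function theorem. Put $r=5L$.

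**Lemma 6.2.** *Suppose that $\|z-z^0\|\le1/4$ and $\|a_i\|\rho^i\le1/4$ for $1\le i\le r$. Then $\zeta$ is holomorphic on $|t|<\rho/4$, and $\|\zeta-z\|\le1/8$ there.*

*Proof.* Let $\tilde\zeta$ be the Taylor polynomial of degree $r$. Then $\|\tilde\zeta-z\|$ is at most $1/4$ for $|t|\le\rho/2$, and at most $1/12$ for $|t|\le\rho/4$. Since $G\circ\tilde\zeta$ vanishes to order $r+1$, Schwarz's lemma gives $\|G\circ\tilde\zeta\|\le2^{L-r}$ for $|t|\le\rho/4$.

Let $\eta=2^{-2L-6}$. Suppose that $\zeta$ exists on a disc of radius less than $\rho/4$, and that $\theta=\|\zeta-\tilde\zeta\|\le\eta$ there. The difference $\zeta-\tilde\zeta$ has zero $x$-part. Expanding $G$ at $\zeta(t)$ and bounding the remainder by Cauchy's estimates, we get
$$\theta\le2^L\big(2^{L-r}+2^{L+3}\theta^2\big)\le2^{-3L}+\theta/8.$$
Hence $\theta\le\eta/2$, and the supposition holds on a larger disc. It therefore holds on $|t|<\rho/4$. Finally, $1/12+\eta<1/8$. ∎

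### 6.2. Lowering the dimension

Let $(G,z^0)$ have dimension $d\ge1$, with $\|z^0\|\le R$ and $R\ge1$. Let $\zeta=\sum a_it^i$ be the branch at $z^0$. We look for a Taylor coefficient that takes a value from a short list, transversally, at a nearby point. The choice imitates the maximal term of Wiman–Valiron theory.

Let $\rho$ be the largest power of two with $\|a_i\|\rho^i\le1/4$ for $1\le i\le r$. Since $\|a_1\|\ge1$, we have $\rho\le1/4$. The bound on $\zeta'$ and Cauchy's estimates give $\rho\ge2^{-2L-3}$. Put
$$\lambda=\rho/8,\qquad\beta_0=1,\qquad\beta_i=\|a_i\|\lambda^i\quad(i\ge1).$$
By Lemma 6.2, $\zeta(\lambda u)$ is holomorphic and within $1/8$ of $z^0$ for $|u|<2$. So $\beta_i\le2^{-i}/8$ for $i\ge1$. By the maximality of $\rho$, some $1\le j_0\le r$ has $\beta_{j_0}\ge64^{-j_0}$.

Let $\gamma_i=\max_{i'\ge i}\beta_{i'}$. Since $\gamma_0=1$, some $1\le i\le j_0$ has $\gamma_i\ge\gamma_{i-1}/64$. Choose $j\ge i$ with $\beta_j=\gamma_i$. Then
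$$\beta_j\ge64^{-r},\qquad1\le j\le6r,\qquad\beta_{j-1}\le64\beta_j,\qquad\beta_{i'}\le\beta_j\ \ (i'\ge j).\tag{4}$$
Choose a coordinate $\nu$ with $|a_{j,\nu}|\lambda^j=\beta_j$, and a power of two $\mu\in(\beta_j/128,\beta_j/64]$.

Put $b_i(u)=\lambda^i\zeta^{(i)}(\lambda u)/i!$. For $|u|\le1/(64j)$, (4) gives
$$|b_{j,\nu}(u)-b_{j,\nu}(0)|\le\beta_j\big((1-|u|)^{-j-1}-1\big)\le\beta_j/2 .$$
As $b_{j-1}'=jb_j$, the values of $b_{j-1,\nu}$ at these real $u$ cover the interval of radius $\beta_j/128$ about $b_{j-1,\nu}(0)$. Also $|b_{j-1,\nu}(0)|\le64R\beta_j$. Hence there are a real $u^*$ and an integer $\kappa$ with
$$|u^*|\le\tfrac1{64},\qquad b_{j-1,\nu}(u^*)=\kappa\mu,\qquad|\kappa|\le2^{14}R,\qquad32\mu\le|b_{j,\nu}(u^*)|\le192\mu.\tag{5}$$

The *derived system* has base variables $x_1,\dots,x_{d-1}$ and unknowns $x_d\in\mathbb C$ and $y_0,\dots,y_{6r}\in\mathbb C^e$. Write
$$\xi(u)=\sum_i\xi_iu^i=\Big(x_1,\dots,x_{d-1},\ x_d+\lambda u,\ \sum_iy_iu^i\Big).$$
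Its equations are
$$G(\xi(u))\equiv0\pmod{u^{6r+1}},\qquad\xi_{j-1,\nu}=\kappa\mu,\tag{6}$$
and its centre is given by $\xi_i=b_i(u^*)$. Finally we rescale. All variables are multiplied by $8$, except that $\xi_{j,\nu}$, if it is an unknown, is multiplied by $1/\mu>8$.

**Lemma 6.3.** *This is a system of dimension $d-1$ and level $CL$, for an absolute constant $C$. Its centre has norm at most $2^8R$. At each zero in its polydisc, the branch of $G$ at $\xi_0$ is holomorphic and stays in $\mathbb D$ for $|t|<\lambda/4$.*

*Proof.* By Cauchy's estimates, $\|b_0(u^*)-z^0\|\le1/8$ and $\|b_i(u^*)\|\le1/8$ for $i\ge1$. Together with (5), this bounds the centre.

On the new polydisc, $\|\xi_0-z^0\|\le1/4$, $\|\xi_i\|\le1/4$ for $i\ge1$, and $|\xi_{j,\nu}|\ge\mu$. Thus $\|\xi(u)-z^0\|\le1/2$ for $|u|\le1/2$. So the equations (6) and their derivatives are bounded by $2^{O(L)}$.

At a zero, $\xi(u)$ is the Taylor polynomial of $\hat\zeta(\lambda u)$, where $\hat\zeta$ is the branch at $\xi_0$. Lemma 6.2 with $\rho=\lambda$ gives the last assertion.

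The derivative of the congruence in (6) with respect to $(y_i)$ is multiplication by $G_y(\hat\zeta(\lambda u))$ modulo $u^{6r+1}$. The inverse series is bounded by $2^L$ for $|u|<1/4$, so its $i$-th coefficient has norm at most $2^L4^i$. Hence this block of the Jacobian has an inverse of norm $2^{O(L)}$.

Its Schur complement is the derivative of $\xi_{j-1,\nu}$ with respect to $x_d$ along the solutions of the congruence. This equals $j\xi_{j,\nu}/\lambda$, which has modulus at least $\mu\ge2^{-6r-7}$. So the whole Jacobian has an inverse of norm $2^{O(L)}$. Rescaling preserves such a bound. ∎

**Corollary 6.4.** *There is a holomorphic map $\Psi$ from $\{t\in\mathbb C^d\mid\|t\|<8\}$ to $\mathbb D\cap G^{-1}(0)$, real on real points, with $z^0\in\Psi([-\frac12,\frac12]^d)$. Its $x$-part has the form (3), with holomorphic $h_i$ and with powers of two $\lambda_i\in[2^{-2^{O(d)}L},1]$.*

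*Proof.* For $d=0$ take $\Psi=z^0$. Otherwise, induction applied to the derived system gives a map $t'\mapsto\xi_0(t')$. Let $\Psi(t',t_d)$ be the value at $\lambda t_d/32$ of the branch at $\xi_0(t')$. It is defined and bounded by Lemma 6.3. Its Taylor coefficients in $t_d$ are holomorphic in $t'$, so it is holomorphic. At the parameter $t'$ of the derived centre, the value $t_d=-32u^*$ gives $z^0$. ∎

### 6.3. Proof of Theorem 6.1

Let $d=\#I$; the case $d=0$ is trivial. Fix a point $p$ of the set to be covered.

*A holomorphic chart.* For $F\in\mathcal F$, let $\theta_F$ be the power of two with
$$\tfrac1{32}\max(1,|F(p)|)<\theta_F\le\tfrac1{16}\max(1,|F(p)|).$$
Introduce an unknown $y_F$ standing for $F/\theta_F$. For each given polynomial $f$, take the equation $\theta_fy_f=f(x)$. For each given box, take the equations $\psi(u)=x$, where $u$ is the vector of the corresponding $\theta_Fy_F$.

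Centre this system at its zero over $p$, which has norm at most $32$. On its polydisc $\|x\|\le2$ and $\|u\|\le3$, so the equations and their derivatives are bounded by $2^{O(L)}$. Each $D\psi$ is triangular, of order at most $n$, with diagonal entries of modulus at least $2^{-L}$. The system therefore has level $O(nL)$.

Let $\phi$ be the $x$-part of the map in Corollary 6.4. Then $p\in\phi([-\frac12,\frac12]^d)$, and on the image of $\phi$,
$$|F-F(p)|\le\tfrac1{16}\max(1,|F(p)|)\qquad(F\in\mathcal F).\tag{7}$$
Put $\Lambda=2^{cn}L$ for a large absolute constant $c$, so that $\lambda_i\ge2^{-\Lambda}$.

*Rounding.* Let $\tilde\phi$ be a box with the same $\lambda_i$, within $\eta=2^{-n(\Lambda+1)-1}$ of $\phi$ on $[-4,4]^d$. Since $\|\phi-p\|\le1$ for $\|t\|<8$, the $h_i$ are $1$-Lipschitz on this cube. Solving $\tilde\phi(\tilde t)=\phi(t)$ one coordinate at a time, for either unknown, gives
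$$|t_i-\tilde t_i|\le2^\Lambda\big(\eta+\max_{l<i}|t_l-\tilde t_l|\big),\qquad\text{so}\qquad\|t-\tilde t\|\le\tfrac12 .$$
Hence $p\in\tilde\phi[1]$ and $\tilde\phi[3]\subset\phi([-4,4]^d)$. By (7), every $F\in\mathcal F$ is slow on $\tilde\phi$.

The homogeneous part of $\phi$ of degree $i\geq1$ is at most $2^{-i}$ on $[-4,4]^d$. So we obtain such a $\tilde\phi$ by truncating at degree $O(n\Lambda)$ and approximating the coefficients to $O(n\Lambda)$ binary places. Its size is $2^{O(n)}L$.

*The charts lie in a short list.* Let $q=\phi(0)$. It is the point of $\mathbb R^d$ lying under the centre of the last derived system. Near the zero lying over $q$, the zero set of the system of dimension $m$ is identified, through the successive maps $\xi_0$, with a germ $V_m\subset\mathbb C^d$ at $q$. The functions $x_1,\dots,x_m$ are coordinates on $V_m$.

We define rational vector fields $\partial_{m,i}$, $i\le m$, which restrict to the coordinate fields of $V_m$. Start with $\partial_{d,i}=\partial/\partial x_i$, and write $D_m=\partial_{m,m}$ and $D_m^{[i]}=D_m^i/i!$. By descending induction and (6), every variable of the system of dimension $m$ equals, on $V_m$, a power of two times a function
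$$D_{m+1}^{[i_{m+1}]}\cdots D_d^{[i_d]}F,\qquad F\in\mathcal F\cup\{x_1,\dots,x_d\}.$$
So $V_{m-1}$ is cut out of $V_m$ by a function
$$w_m=D_m^{[i_m]}\cdots D_d^{[i_d]}F-\kappa2^e,\qquad0\le i_l\le\Lambda,\quad|\kappa|\le\Lambda,\quad|e|\le\Lambda^2,\tag{8}$$
with integers $\kappa,e$. The bounds follow from (4), (5) and Lemma 6.3. Since $\xi_{j,\nu}\ne0$, we have $D_mw_m(q)\ne0$. The induction continues with
$$\partial_{m-1,i}=\partial_{m,i}-\frac{\partial_{m,i}w_m}{D_mw_m}\,D_m.\tag{9}$$
The point $\phi(t)$ is reached from $q$ by following $D_1,\dots,D_d$ in turn, for times $\lambda_1t_1,\dots,\lambda_dt_d$. Hence the coefficient of $t^\alpha$ in $\phi$ is
$$\lambda^\alpha\,\big(D_1^{[\alpha_1]}\cdots D_d^{[\alpha_d]}x\big)(q).\tag{10}$$

Let $\Delta_d=1$. If $\Delta_m$ is a common denominator of the $\partial_{m,i}$, write all functions at stage $m$ over powers of $\Delta_m$, without cancellation. Let $\Delta_{m-1}$ be $\Delta_m$ times the numerator of $D_mw_m$. With $E=\Delta_m\partial_{m,i}$ we have
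$$\partial_{m,i}(a/\Delta_m^e)=\big(\Delta_mE(a)-e\,aE(\Delta_m)\big)/\Delta_m^{e+2}.$$
So each stage multiplies degrees and bitsizes by $\Lambda^{O(1)}$, and they stay below $\Lambda^{O(n)}$. The numerator is linear in $a$, so repeated differentiation is an iterated matrix product.

The point $q$ satisfies $w_1=\dots=w_d=0$ and $\Delta_0\ne0$. These conditions have finitely many solutions. Indeed, (9) gives $D_mw_l=0$ for $l>m$, so the matrix $(D_mw_l)$ is triangular and invertible wherever $\Delta_0\neq0$.

*The algorithm.* Run through all $(NL)^{n^{O(1)}}$ choices of the data in (8) and of the $\lambda_i$. For each choice, approximate the finitely many points $(q,1/\Delta_0(q))$. Their coordinates are at most $2^{(NL)^{n^{O(1)}}}$, by Lemma 4.1 applied to reciprocals. The expressions (10) are polynomials in these coordinates. So $(NL)^{n^{O(1)}}$ binary places suffice to produce $\tilde\phi$.

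Discard every candidate which exceeds the size bound, or on which some $F\in\mathcal F$ is not slow. The latter condition is an existential sentence in $2d$ variables. All steps are efficient by Section 4, and for every $p$ a box with $p\in\tilde\phi[1]$ survives. ∎

## 7. Computing the Homology of a Sparse Set

Let $g$ be a max-min function on $Z$, with $\#I\le n$ for all $I\in\mathcal I$. Assume that each $g|_{\mathbb R^I}$ is given by an expression with at most $T$ integer polynomials, of degree and bitsize at most $T$.

**Theorem 7.1.** *One can construct semi-simplicial sets $\mathcal K_1\subset\mathcal K_2$ with at most $\#\mathcal I\cdot T^{n^{O(1)}}$ simplices, such that*
$$H_j(\{g<0\})\cong\operatorname{Im}\big(H_j(\mathcal K_1)\to H_j(\mathcal K_2)\big)\qquad(j<n).$$
*The construction takes $(\#\mathcal I)^{O(1)}T^{n^{O(1)}}$ bit operations and parallel time $(n\log(T\,\#\mathcal I))^{O(1)}$.*

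### 7.1. Definition of the complexes

Apply Lemma 4.1 to the negatives of the critical values on each $\mathbb R^I$. After multiplying all polynomials by $2^{T^{n^{O(1)}}}$, there is no critical value in $[-4,0)$. Put $X_a=\{g\le a-5\}$. By Lemma 3.2, the inclusions $X_1\subset X_2\subset X_3\subset\{g<0\}$ are homology equivalences.

Let $L_0\ge n+1$ bound the degrees and the new bitsizes. Let $L_{e+1}=2^{O(n)}L_e$ be the size bound of Theorem 6.1. Then
$$L_{n+1}=2^{O(n^2)}L_0=T^{n^{O(1)}}.\tag{11}$$

Fix $a\in\{1,2\}$ and a sequence $p_0,\dots,p_j\in X_a$ with $j\le n$. We attach a box $\phi_J$ to each nonempty $J\subset\{0,\dots,j\}$, by induction on $\#J$. Let $p=p_{\max J}$, and let $I$ be its support. Apply Theorem 6.1, with $L=L_{\#J-1}$, to $\mathcal F_I$ and the set of boxes $\phi_{J'}$, $\emptyset\ne J'\subsetneq J$. Let $\phi_J$ be the first box in the output with $p\in\phi_J[1]$.

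Call the sequence *$a$-admissible* if $p_i\in\phi_J[a]$ whenever $i>\max J$. This condition is read inductively in $i$, and it makes the construction possible. Indeed, $p\in\phi_{J'}[a]$ holds by admissibility if $\max J'<\max J$, and by construction if $\max J'=\max J$.

Slowness gives
$$\phi_J[3]\subset X_{a+1},\qquad\phi_J[3]\subset\phi_{J'}[a+1]\quad(J'\subsetneq J).\tag{12}$$
For the first inclusion, note that $\chi(u)=u+\frac14\max(1,|u|)$ is increasing. On $\phi_J[3]$ we have $f\le\chi(f(p))$ for all $f\in\mathcal F_I$. Hence $g\le\chi(g(p))\le a-4$ there.

The $j$-simplices of $\mathcal K_a$ are the *families of boxes* $\sigma=(\phi_J)_J$ that arise from $a$-admissible sequences. Different sequences may give the same simplex. The face $d_i\sigma$ is the subfamily with $i\notin J$, and it arises from the sequence with $p_i$ omitted. Clearly $\mathcal K_1\subset\mathcal K_2$.

For a $j$-simplex $\sigma\in\mathcal K_a$, put
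$$C_a(\sigma)=X_a\cap\bigcap_J\phi_J[a],\qquad E_a(\sigma)=\phi_{\{0,\dots,j\}}[a+1].$$
Both sets grow on passing to a face. By (12),
$$C_a(\sigma)\subset E_a(\sigma)\subset X_{a+1},\qquad\text{and}\qquad E_1(\sigma)\subset C_2(\sigma)\ \text{ for }\sigma\in\mathcal K_1.\tag{13}$$

Suppose that $j<n$ and $x\in C_a(\sigma)$. Appending $x$ to an admissible sequence for $\sigma$ gives an admissible sequence. The resulting simplex $\sigma*x$ depends only on $\sigma$ and $x$, and
$$x\in C_a(\sigma*x),\qquad d_{j+1}(\sigma*x)=\sigma,\qquad d_i(\sigma*x)=(d_i\sigma)*x\quad(i\le j).\tag{14}$$
We allow the empty simplex here, with $C_a(\emptyset)=X_a$.

### 7.2. Proof of Theorem 7.1

*Homology.* For the proof only, triangulate $X_3$ compatibly with all the sets above. Let $\mathsf C_a$ and $\mathsf E_a$ be the total complexes of the double complexes whose $j$-th columns are the sums, over $j$-simplices $\sigma\in\mathcal K_a$, of the simplicial chain complexes of $C_a(\sigma)$ and $E_a(\sigma)$ respectively. Since each $E_a(\sigma)$ is contractible, $H_*(\mathsf E_a)\cong H_*(\mathcal K_a)$.

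The rows of the first double complex split over the simplices of $X_a$. The summand for a simplex with interior point $x$ is the chain complex of $\{\sigma\mid x\in C_a(\sigma)\}$. By (14), the map $\sigma\mapsto(-1)^{\dim\sigma+1}\sigma*x$ contracts its augmented complex in degrees below $n$. So $H_j(\mathsf C_a)\cong H_j(X_a)$ for $j<n$.

For $j<n$, the inclusions (13) now give
$$H_j(X_1)\xrightarrow{\alpha}H_j(\mathcal K_1)\xrightarrow{\beta}H_j(X_2)\xrightarrow{\gamma}H_j(\mathcal K_2)\xrightarrow{\delta}H_j(X_3).$$
Each composite of two consecutive maps is induced by inclusion. Since $\beta\alpha$ and $\delta\gamma$ are isomorphisms, $\beta$ is onto and $\gamma$ is injective. Therefore $\operatorname{Im}(\gamma\beta)\cong H_j(X_2)$.

*Enumeration.* Given a simplex $\sigma$ with $j$ vertices, we list all $\sigma*x$. First choose the support of $x$. There are $\#\mathcal I$ choices if $\sigma$ is empty, and at most $2^n$ otherwise.

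Then determine the boxes $\phi_{J\cup\{j\}}$ in rounds, according to $\#J=0,\dots,j$. In a given round, the at most $2^n$ lists supplied by Theorem 6.1 are determined by $\sigma$, the support, and the earlier rounds. By (11), they are computed $T$-efficiently.

The boxes selected from *all* these lists depend only on the signs at $x$ of the polynomials $(\phi^{-1})_i\pm1$, with $\phi$ in the lists. These are $T^{n^{O(1)}}$ polynomials of degree and bitsize $T^{n^{O(1)}}$ in at most $n$ variables. List their realizable sign conditions jointly with the polynomials describing $C_a(\sigma)$, the support, and the earlier selections. This finds the possible outcomes of the round $T$-efficiently, and there are $T^{n^{O(1)}}$ of them.

Every simplex is reached after at most $(n+1)^2$ rounds, and different outcomes can be processed in parallel. Removing duplicates and matching faces completes the construction within the stated bounds. ∎

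**Remark 7.2.** Over $\mathbb Z$, the image in Theorem 7.1 is computed in polynomial time from Hermite and Smith normal forms [KB]. Over a field, let $\partial^a$ be the boundary matrix of $\mathcal K_a$, and let $\bar\partial$ be $\partial^2$ with the rows belonging to $\mathcal K_1$ deleted. Then the image has dimension
$$\dim\ker\partial^1_j-\operatorname{rank}\partial^2_{j+1}+\operatorname{rank}\bar\partial_{j+1}.$$

## 8. Algorithms for Quadratic Inequalities

### 8.1. The top $\ell$ groups

**Algorithm 1.**

*Input:* $P_1,\dots,P_s$ and $\ell$.

*Output:* $H^{k-1}(S),\dots,H^{k-\ell}(S)$.

*Procedure:*

1. Put $m=\ell+1$, $n=2m$ and $Z=\Sigma^{s'}\times\Sigma^K$. On each coordinate subspace of $Z$, compute the polynomials $c_j\in\mathbb Z[\varepsilon,w,v]$ of Lemma 5.2 for $A_\varepsilon(w)$. Put
$$g_\varepsilon=\max\big(\min_jc_j,\ |w|^2-1,\ |v|^2-1\big).$$
2. Take $M$ from Lemma 4.1 for the sets $\{(\varepsilon,c)\mid-c\text{ is critical for }g_\varepsilon\text{ on }\mathbb R^I\}$. Substitute $\varepsilon=2^{-M-1}$ and clear denominators.
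3. Compute $H_j(\{g_\varepsilon<0\})$ for $j<\ell$ by Theorem 7.1 and Remark 7.2. Read off the output from (2).

**Complexity Analysis.** We have $\#\mathcal I\le(s'+1)^m(K+1)^m\le s^{\ell+1}k^{O(\ell)}$. On each $\mathbb R^I$, the $c_j$ have degree $O(k^2)$ and bitsize $(k\tau)^{O(1)}$. So $M$, and the parameter $T$ in Step 3, are at most $(k\tau)^{\ell^{O(1)}}$, independently of $s$. The complexes have $s^{\ell+1}(k\tau)^{\ell^{O(1)}}$ simplices. The bounds in part (a) follow from Theorem 7.1, Remark 7.2 and Section 4. ∎

**Proof of Correctness.** The set $Y(A_\varepsilon,\Sigma^{s'})$ is invariant under positive scalings of $w$ and of $v$. By Lemma 5.2, it is therefore homotopy equivalent to $\{g_\varepsilon<0\}$. By Proposition 5.3, $H_j(\{g_\varepsilon<0\})\cong H_j(U_\varepsilon)$ for $j<\ell$ and every $\varepsilon>0$.

The sets in Step 2 have empty interior by Lemma 3.2(i), so they miss $\mathcal C_M^2$. By Lemma 3.2(ii), the chosen $\varepsilon$ gives the same groups as all smaller values. Hence (2) applies. This proves part (a) of the Main Result. ∎

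### 8.2. All the groups, for few inequalities

In this subsection, *small* means at most $(k\tau)^{s^{O(1)}}$. Algorithm 1 finds $H^{k-j}(S)$ for $j\le3s+1$ in small time. We reduce each remaining degree to a homology group of degree $3s$.

*Separating the eigenvalues.* We use a perturbation of the kind introduced in [GP]. Let $D=\operatorname{diag}(1,\dots,K)$. For $0\le i\le s$, let $N_i$ be the symmetric matrix of $Q_i$ minus $tD^{i+1}$. Put $U_{\varepsilon,t}=\bigcup_i\{x^TN_ix>0\}$.

**Lemma 8.1.** *There are explicit rationals $\varepsilon,t>0$ of small bitsize such that (2) holds with $U_{\varepsilon,t}$ in place of $U_\varepsilon$, and every nontrivial linear combination of $\mathrm{Id},N_0,\dots,N_s$ has corank at most $s+1$.*

*Proof.* Call $(\varepsilon,t)$ exceptional if the corank condition fails. Fix $\varepsilon$, divide the $N_i$ by $t$, and use $1/t$ as the parameter. The complex parameter values for which the condition fails over $\mathbb C$ form a Zariski closed set, by projective elimination. This set does not contain $0$, because a nonzero polynomial of degree at most $s+1$ in $D$ has corank at most $s+1$. So only finitely many $t$ are exceptional.

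Consider $g_{\varepsilon,t}=\max(|x|^2-1,\min_i(-x^TN_ix))$ on $\mathbb R^K$. A point $x$ witnessing a critical value on $\mathbb R^K$ lies in the kernel of one of these combinations. For non-exceptional parameters, Cramer's rule expresses $x$ through the coefficients of the combination and at most $s+1$ of its own coordinates.

So the set of $(\varepsilon,t,c)$ for which $(\varepsilon,t)$ is exceptional, or $-c$ is such a critical value, is defined by a small existential formula with $O(s)$ variables. It has empty interior. By Lemma 4.1 it misses $\mathcal C^3_M$ for a small $M$. The proof of Lemma 3.2, applied on the single space $\mathbb R^K$, shows that $H_*(U_{\varepsilon,t})$ is constant on $\mathcal C_M^2$.

For fixed $\varepsilon$ and all sufficiently small $t$, we have $U_{\varepsilon,t}\simeq U_\varepsilon$. This follows from Hardt triviality [BPR, Ch. 5] for the function $\max_iQ_i(x)/x^TD^{i+1}x$. So any point of $\mathcal C^2_M$ of small bitsize will do. ∎

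Fix these values, and scale the $N_i$ so that their eigenvalues lie in $[-1,1]$. Regard the open simplex $\Omega=\{\omega_i>0,\ \sum_{i=0}^s\omega_i=1\}$ as a subset of $\mathbb R^s$. Let $A(\omega)=\sum\omega_iN_i$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_K$. By Lemma 8.1, $\lambda_i>\lambda_{i+s+1}$ on $\bar\Omega$. Eigenvalues are specified by the signs of the derivatives of the characteristic polynomial, so compactness and Lemma 4.1 give
$$\lambda_i-\lambda_{i+s+1}\ge\delta\ \text{ on }\bar\Omega,\qquad\text{with }\log(1/\delta)\text{ small}.\tag{15}$$

Fix $j$ with $3s+1<j\le k$. Put $a=j-3s-1$ and $b=j-s$.

**Lemma 8.2.** *In small expected time one can find a $K\times a$ polynomial matrix $E(\omega)$, of small degree and bitsize, such that $E^TAE$ is positive definite at every $\omega\in\Omega$ with $\lambda_b>0$.*

*Proof.* By (15), these $\omega$ lie in $\Omega'=\{\lambda_{a+s}\ge\delta\}$. Let $V$ be a $K\times a$ matrix with independent entries, uniform in $[0,1]$.

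Fix $\omega\in\Omega'$, and project the columns of $V$ to the span of the top $a+s$ eigenvectors. Any $a-1$ of them span a subspace of codimension at least $s+1$ there. By the Cauchy–Binet formula, a matrix with $s+1$ orthonormal rows of length $K$ has a maximal minor of modulus at least $K^{-(s+1)/2}$. Hence the remaining column lies within $\eta$ of that subspace with probability at most $(2\eta\sqrt K)^{s+1}$. If this happens for no column, then $|A_+Vy|\ge\delta\eta\|y\|$ for all $y$.

Choose a net in $\Omega'$ that approximates the matrices $A_+$ within $\delta\eta/(2K^2)$ in the Frobenius norm. By the Lipschitz property, $(K^{O(1)}/\delta\eta)^s$ points suffice. For a suitable $\eta=(\delta/K)^{O(s)}$, the union bound shows that, with probability at least $1/2$,
$$|A_+Vy|\ge\tfrac12\delta\eta\|y\|\qquad\text{for all }\omega\in\Omega'\text{ and all }y.$$
Hölder's inequality gives $u^TA_+^3u\ge|A_+u|^3/|u|$. So in this event $V^TA_+^3V\succeq2^{-L}\mathrm{Id}$ on $\Omega'$, for an explicit small $L$.

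We approximate $A_+$ by a variant of Newman's rational function [New]. Put
$$p(\lambda)=\prod_{i=0}^N(\lambda+2^{-i})^{2N},\qquad R(\lambda)=\frac{\lambda\,p(\lambda)}{p(\lambda)+p(-\lambda)}.$$
The denominator is positive on $\mathbb R$. For $2^{-N}\le\lambda\le1$ we have $p(-\lambda)/p(\lambda)\le3^{-2N}$. Hence $|R(\lambda)-\max(\lambda,0)|\le2^{-N}$ on $[-1,1]$.

Take $N$ to be a large constant times $L+\log K$. Let $\tilde V$ be $V$ truncated to $N$ binary places; only these bits need to be drawn. Let $E$ be $R(A)\tilde V$ multiplied by a positive common denominator. In the event above, $E^TAE$ is positive definite on $\Omega'$.

The required property can be tested by listing the sign conditions on the leading principal minors of $E^TAE$, the coefficients of the characteristic polynomial of $A$, and the $\omega_i$. Repeat until the test succeeds. ∎

Put
$$O=\{\omega\in\Omega\mid E^TAE\succ0\},\qquad A'=\det(E^TAE)\,\big(A-AE(E^TAE)^{-1}E^TA\big).$$
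The matrix $A'$ is polynomial, of small degree and bitsize.

**Proposition 8.3.** *$\tilde H_{j-1}(U_{\varepsilon,t})\cong H_{3s}(B(A',O))$.*

*Proof.* Write $\mathcal N(A,O)=(O\times\mathbb R^K)\setminus B(A,O)$. The projection $B(A,\Omega)\to U_{\varepsilon,t}$ has nonempty convex fibres. By Lemma 3.1 and Poincaré–Lefschetz duality,
$$\tilde H_{j-1}(U_{\varepsilon,t})\cong H_j(\Omega\times\mathbb R^K,B(A,\Omega))\cong H_c^{K-b}(\mathcal N(A,\Omega)).$$

The cone $\{x^TA(\omega)x\le0\}$ retracts properly onto the nonpositive eigenspace. For $\omega\notin O$, this eigenspace has dimension greater than $K-b$. By the Leray spectral sequence with compact supports, the part of $\mathcal N(A,\Omega)$ over $\Omega\setminus O$ has $H_c^i=0$ for $i\le K-b$. So the group above is $H_c^{K-b}(\mathcal N(A,O))$.

Over $O$, write $x=Ey+x'$ with $E^TAx'=0$. Let $\mathcal N_0$ be the part of $\mathcal N(A,O)$ where $y=0$. On $\mathcal N(A,O)$ we have $y^TE^TAEy\le-x'^TAx'$, so shrinking $y$ is a proper deformation retraction onto $\mathcal N_0$. On the other hand, $\mathcal N(A',O)\cong\mathcal N_0\times\mathbb R^a$. Hence
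$$H_c^{K-b}(\mathcal N(A,O))\cong H_c^{K-b+a}(\mathcal N(A',O))\cong H_{3s+1}(O\times\mathbb R^K,B(A',O)).$$
Since $O$ is open in $\mathbb R^s$, the last group is $H_{3s}(B(A',O))$. ∎

**Algorithm 2.**

*Input:* $P_1,\dots,P_s$.

*Output:* all the groups $H^i(S,\mathbb Z)$; they vanish for $i\geq k$.

*Procedure:*

1. Run Algorithm 1 with $\ell=\min(k,3s+1)$.
2. For each $j$ with $3s+1<j\le k$, compute $E$, $O$ and $A'$.
3. Put $m=3s+2$. Apply Theorem 7.1 on $Z=\mathbb R^s\times\Sigma^K$ to compute $H_{3s}$ of $Y(A',O)\cap\{|v|<1\}$. Read off $H^{k-j}(S)$ from (2).

**Complexity Analysis.** By Lemma 5.2 and Sylvester's criterion, the set in Step 3 is $\{g<0\}$ for a max-min function $g$ with small $T$. Here $n=4s+2$ and $\#\mathcal I=k^{O(s)}$. So every step takes small expected time. ∎

**Proof of Correctness.** By Proposition 5.1, Step 3 computes $H_{3s}(B(A',O))$. By Proposition 8.3 and Lemma 8.1, this is the group occurring in (2). The random choice is verified before it is used, so the output is always correct. This proves part (b) of the Main Result. ∎

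## 9. Hardness

Computing a Betti number of a real algebraic set is FPSPACE-hard [BC]. Introducing variables for partial products turns such a set into a homeomorphic one defined by quadratic inequalities. So a running time polynomial in $\ell$ as well as in $s,k,\tau$ would imply $\mathrm P=\mathrm{PSPACE}$.

We now consider the exponent of $s$. The Exponential Time Hypothesis implies that, for some $c_0>0$, satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{c_0M}M^{O(1)}$ [IPZ].

**Theorem 9.1.** *Assume this hypothesis. For every fixed $\ell\ge1$ and $C$, no algorithm decides whether $b_{k-\ell}(S)=0$ in time $O(s^{c_0\ell/3}(k\tau)^C)$.*

*Proof.* Take a 3-CNF formula with $M\ge\ell$ clauses and $N\ge2$ variables, all of which occur. Split the clauses into $\ell$ nonempty groups of at most $\lceil M/\ell\rceil$ each. Let $V_i$ be the set of variables of the $i$-th group, and let $\mathcal A_i\subset\{0,1\}^{V_i}$ be the set of assignments satisfying it. We may assume that no $\mathcal A_i$ is empty.

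Use the $k=N+\ell-1$ variables $x_1,\dots,x_N,u_1,\dots,u_{\ell-1}$, and put $u_\ell=\frac18-\sum_{i<\ell}u_i$. Define $S$ by
$$u_i\le\sum_{l\in V_i}(x_l-\alpha_l)^2\qquad(1\le i\le\ell,\ \alpha\in\mathcal A_i).$$
The projection of $S$ to $\mathbb R^N$ has image
$$S'=\Big\{x\ \Big|\ \sum_i\min_{\alpha\in\mathcal A_i}\sum_{l\in V_i}(x_l-\alpha_l)^2\ge\tfrac18\Big\}.$$
It has convex fibres and a continuous section, so $S\simeq S'$.

If $x\notin S'$, the minimizing partial assignments all agree with the point of $\{0,1\}^N$ nearest to $x$. So the complement of $S'$ is a union of open ellipsoids with disjoint closures, one around each satisfying assignment. Therefore $b_{k-\ell}(S)=b_{N-1}(S')$ is the number of satisfying assignments.

Here $s\le\ell\,8^{\lceil M/\ell\rceil}$ and $k\tau=M^{O(1)}$. An algorithm as in the statement would thus decide satisfiability in time $2^{c_0M}M^{O(1)}$. ∎
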